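\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\title{Self-interacting dark matter spikes beyond the fluid approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dark Matter (DM) with a contact self-interaction is generally taken to form a spike $\rho\propto r^{-3/4}$ around a black hole. Current predictions for number changing ($n\to m$) processes in relaxed spikes rest on this profile. We show that it is not a steady state of the Boltzmann equation, whatever the velocity anisotropy, because single collisions eject particles and energy at every radius. For isotropic velocities, as assumed in the derivation of the $r^{-3/4}$ law, we prove that steady spikes exist and that all of them approach $\rho\propto r^{-\gamma_*}$ away from their boundaries, with $1.05<\gamma_*<1.06$. We also find that the boosted products of $n\to m$ processes eject their targets instead of heating the spike, and that the $3\to2$ and $4\to2$ cross-sections favored by freeze-out leave a relaxed spike unchanged. For a Milky-Way like galaxy, at fixed density at the influence radius, the new index raises the central density by a factor of about $60$, the $3\to2$ signal by about $40$, and the $4\to2$ signal by almost six orders of magnitude.
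\end{abstract}

\section{Introduction}\label{sec:intro}

Galactic dynamics and cosmology require a Dark Matter (DM) component whose non-gravitational interactions remain unknown~\cite{Rubin,Planck}. In particular, DM particles may scatter off each other often enough to reshape the centers of halos~\cite{Spergel,Tulin}. Theories with such self-interactions often also allow $n$ DM particles to turn into $m<n$. Semi-annihilation ($2\to1$)~\cite{DEramo} and the $3\to2$ and $4\to2$ reactions~\cite{Carlson,Hochberg} can each set the relic abundance.

A natural place to look for these reactions today is the dense spike around a supermassive black hole~\cite{GS}. Betancourt Kamenetskaia, Fujiwara, Ibarra and Toma~\cite{BFIT} studied how elastic scattering, self-heating and dissolution change such a spike, and computed the resulting $J$-factors. They treated the three effects one after another. For elastic scattering, which largely fixes their profiles when $n\geq3$, they used
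\begin{equation}
\rho_\chi\propto r^{-(3+k)/4}\qquad\text{for}\qquad \sigma_{2\to2}\propto v^{-k},
\label{eq:fluid}
\end{equation}
with $k=0$.

Shapiro and Paschalidis~\cite{SP} derived Eq.~\eqref{eq:fluid} from a conducting fluid model. It expresses the constancy of the energy flux carried by bound particles~\cite{SL}, and for $k=4$ it reproduces the stellar cusp of Bahcall and Wolf~\cite{BW}. It has remained the standard profile, from indirect detection studies~\cite{AY} to the latest work on black hole binaries~\cite{Jeong}. $N$-body simulations of the region close to the capture radius have been reported to agree with it~\cite{Sabarish}.

However, the flux carried by bound particles is constant only if particles stay bound. Ejection by close encounters has been studied for stars~\cite{LT,DS}, where it is suppressed relative to relaxation by the Coulomb logarithm. For a contact interaction there is no such suppression. In this paper we keep the physical assumptions of Ref.~\cite{SP}, but replace heat conduction by the Boltzmann collision integral and include the $n\to m$ processes in the same equation. The index then changes from $3/4$ to $1.06$. The kinetic equation we use is known from the evaporative cooling of trapped atoms~\cite{LRW}. To our knowledge, its solution around a black hole and the universality of the resulting index are new.

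Sec.~\ref{sec:processes} introduces the processes. Sec.~\ref{sec:profile} derives the density profile, including self-heating and dissolution. Sec.~\ref{sec:J} gives the $J$-factors, and Sec.~\ref{sec:conclusions} concludes.

\section{DM scattering and number changing processes}\label{sec:processes}

We use units with $\hbar=c=1$ and consider two kinds of processes.
\begin{itemize}
\item[$\diamondsuit$] \textit{Elastic self-scattering} ($2\to2$). As in Ref.~\cite{BFIT}, we focus on a contact interaction. The cross-section $\sigma\equiv\sigma_{2\to2}$ is constant, and the scattering is isotropic in the center-of-mass frame. One collision changes the orbital energy by an amount comparable to the local potential, and can therefore unbind a particle.

\item[$\diamondsuit$] \textit{Number changing processes} ($n\to m$ with $n>m\geq0$). The outgoing DM particles have kinetic energy $T_b=m_\chi/4$, $m_\chi/2$ and $m_\chi$ for $2\to1$ (with a light partner), $3\to2$ and $4\to2$, respectively. They escape, so each bound particle is lost at the rate
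\begin{equation}
\Gamma_n=\frac{\langle\sigma_{n\to m}v^{n-1}\rangle}{(n-1)!}\,n_\chi^{n-1},\qquad n_\chi=\frac{\rho_\chi}{m_\chi}.
\label{eq:Gamma}
\end{equation}
\end{itemize}
The cross-sections are written in terms of effective couplings~\cite{Hochberg,BFIT},
\begin{equation}
\langle\sigma_{n\to m}v^{n-1}\rangle=\frac{\alpha_{n\to m}^n}{m_\chi^{3n-4}},\qquad
\sigma=\frac{\alpha_{2\to2}^2}{m_\chi^2}.
\label{eq:couplings}
\end{equation}

\section{DM density profile}\label{sec:profile}

We consider a steady, spherical spike in the Newtonian potential of a black hole of mass $M$, and we neglect stars. The binding energy per unit mass is $\eps=GM/r-v^2/2$. The inner edge is at $r_{\rm in}=4R_{\rm sch}=8GM$. The outer edge $r_0$ is the influence radius $GM/v_0^2$, or the radius within which collisions have had time to act, if that is smaller.

For illustration we use the values of Ref.~\cite{BFIT}, $M=4.15\times10^6M_\odot$ and $v_0=140$~km/s, for which the influence radius is $0.91$~pc. With the initial spike and the one-collision criterion of that work, and an age of $10$~Gyr, this whole region is affected by collisions when $\sigma/m_\chi\gtrsim2\times10^{-7}\,{\rm cm^2/g}$.

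As in Ref.~\cite{SP}, the mean free path is assumed to be long:
\begin{equation}
\tau\equiv\sigma\int_{r_{\rm in}}^{r_0}n_\chi\,dr\ll1.
\label{eq:tau}
\end{equation}
We work to leading order in $\tau$. Collision rates can then be averaged over orbits, and ejected particles leave without scattering again.

\subsection{Ejection and the spike index}\label{sec:sumrule}

We first show that Eq.~\eqref{eq:fluid} fails for any velocity anisotropy. In this subsection we allow $\sigma\propto v^{-k}$, with any fixed angular distribution that is positive at all angles. A scale-free bound population with $\rho_\chi\propto r^{-\gamma}$ has the distribution function
\begin{equation}
f=\eps^{\gamma-3/2}\,h(e),\qquad \eps>0,
\end{equation}
where $h\geq0$ is an arbitrary function of the eccentricity. We assume that the collision rates in each radial shell and each energy bin are finite.

The number of collisions per unit time and unit $\ln r$ scales as
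\begin{equation}
r^3n_\chi^2\,\sigma v\propto r^s,\qquad s=\frac{5+k}{2}-2\gamma .
\end{equation}
In a collision $12\to34$, the joint distribution of the variables $x_i=\eps_ir/GM$ does not depend on $r$. We denote averages over it by $\langle\cdots\rangle$. Let $\Phi$ be the indicator function of a bin of positive binding energies. For $x>0$,
\begin{equation}
\int_0^\infty\frac{dr}{r}\,r^s\,\Phi\!\left(\frac{GMx}{r}\right)=(GMx)^s\int_0^\infty\frac{d\eps}{\eps^{1+s}}\,\Phi(\eps),
\end{equation}
while for $x\leq0$ the left-hand side vanishes. In a steady state, collisions put as many particles into the bin as they take out. With $\theta$ the step function, this gives the exact sum rule
\begin{equation}
\big\langle x_3^s\,\theta(x_3)+x_4^s\,\theta(x_4)\big\rangle=\big\langle x_1^s+x_2^s\big\rangle .
\label{eq:sumrule}
\end{equation}
Similar rescalings are used to find power-law spectra in wave turbulence~\cite{ZLF}.

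Without ejection, energy conservation would solve Eq.~\eqref{eq:sumrule} with $s=1$, which is Eq.~\eqref{eq:fluid}. With ejection, the left-hand side at $s=1$ exceeds the right-hand side by
\begin{equation}
\big\langle|x_3|\,\theta(-x_3)+|x_4|\,\theta(-x_4)\big\rangle .
\label{eq:excess}
\end{equation}
This excess is strictly positive. Collisions create non-circular orbits, so a steady state must contain some. Near pericenter, such orbits have almost tangential velocities with $v^2>GM/r$. By spherical symmetry, these velocities occur in every tangential direction. Two perpendicular ones can scatter into the speeds $0$ and $(v_1^2+v_2^2)^{1/2}>(2GM/r)^{1/2}$, and all nearby collisions also eject a particle. Hence \textit{no scale-free steady state has $\gamma=(3+k)/4$.}

The conservation laws also give the direction of the shift. Let $\dot E\propto r^{s-1}$ be the outward energy flux and $\dot N\propto r^s$ the inward number flux carried by bound particles through a sphere. Then $-d\dot E/d\ln r=(1-s)\dot E$ is the power taken by the ejected particles per unit $\ln r$, and $d\dot N/d\ln r=s\dot N$ is their production rate. Both are positive. A spike that transports energy outward and particles inward therefore has $0<s<1$, that is,
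\begin{equation}
\frac{3+k}{4}<\gamma<\frac{5+k}{4}.
\label{eq:window}
\end{equation}
The value of $\gamma$ in this range is not fixed by scaling, and must be found from the collision integral.

\subsection{Steady isotropic spike}\label{sec:isotropic}

We now set $k=0$ and take $f=f(\eps)$, following Refs.~\cite{BW,SP}, with $n_\chi=\int f\,d^3v$. For an isotropic distribution the local collision term is~\cite{LRW}
\begin{equation}
v\,\partial_tf\big|_{\rm coll}=8\pi\sigma\int d\eps_3\,d\eps_4\,\min(v,v_2,v_3,v_4)\,(f_3f_4-ff_2),
\end{equation}
where $\eps_2=\eps_3+\eps_4-\eps$ and all four speeds must be real. The slowest particle is the most bound one, and in a Kepler potential $\int v\,d^3r\propto\eps^{-5/2}$. Integrating over space therefore gives
\begin{equation}
\partial_tf=8\pi\sigma\int d\eps_3\,d\eps_4\left[\frac{\eps}{\max(\eps,\eps_2,\eps_3,\eps_4)}\right]^{5/2}(f_3f_4-ff_2)-\overline\Gamma f .
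\label{eq:boltzmann}
\end{equation}
Here $\overline\Gamma(\eps)$ is the sum of the rates~\eqref{eq:Gamma}, averaged over the orbits of energy $\eps$ and counted at $r\geq r_{\rm in}$. The integrals include negative $\eps_3$ and $\eps_4$, which accounts for ejection.

We model capture by $f=0$ for $\eps>\eps_{\rm in}=GM/r_{\rm in}$. For $\eps<\eps_0=GM/r_0$, including the unbound orbits, $f\geq0$ is a given reservoir. It is convenient to define
\begin{equation}
F(\eps)=\int_{-\infty}^\eps f\,d\eps',\qquad
\lambda(\eps)=\frac{d\ln F}{d\ln\eps},\qquad
\phi(y)=\frac{F(\eps y)}{F(\eps)},\qquad
P(\eps)=\int_{-\infty}^1\phi\,dy ,
\end{equation}
so that $\lambda=0$ above $\eps_{\rm in}$. We require of the reservoir only that $0<F(\eps_0)<\infty$ and $P(\eps_0)\leq2$. This covers any bound population, together with a Maxwellian $f\propto\exp(\eps/v_0^2)$ of unbound particles, since $v_0^2\leq\eps_0$. As $F$ is non-decreasing,
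\begin{equation}
P(\eps)\leq1+\eps_0/\eps\qquad\text{for }\eps\geq\eps_0.
\label{eq:Pmax}
\end{equation}

In the loss term, the integral over final states at fixed $y=\eps_2/\eps$ is
\begin{equation}
\int_{-\infty}^\infty\frac{dz}{\max(1,y,z,1+y-z)^{5/2}}=
\begin{cases}
\frac73-y, & y<1,\\[2pt]
\frac73y^{-3/2}-y^{-5/2}, & y>1.
\end{cases}
\end{equation}
In the gain term, we separate the cases in which none, one or both of $\eps_3,\eps_4$ exceed $\eps$. The gain is then $8\pi\sigma F^2\cG$ and the elastic collision rate is $8\pi\sigma\eps F\cL$, where
\begin{align}
\cG&=1+2\int_1^\infty\phi'(y)\,y^{-5/2}dy+K,\qquad
K=\int_1^\infty\!\!\int_1^\infty\frac{\phi'(y)\phi'(z)\,dy\,dz}{(y+z-1)^{5/2}},\\
\cL&=\frac43+P+\int_1^\infty\phi'(y)\left(\frac73y^{-3/2}-y^{-5/2}\right)dy .
\end{align}
The steady-state condition becomes
\begin{equation}
(1+\delta)\,\lambda\,\cL=\cG,\qquad \eps_0\leq\eps\leq\eps_{\rm in},
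\label{eq:steady}
\end{equation}
where $\delta(\eps)$ is the ratio of $\overline\Gamma$ to the elastic collision rate.

Consider first $\delta=0$ and a pure power law, $F\propto\eps^b$ for $\eps>0$, which has $\gamma=b+1/2$. The integrals are
\begin{equation}
\cL_b=\frac1{1+b}+\frac7{3-2b}-\frac5{5-2b},\qquad
\cG_b=\frac{5+2b}{5-2b}+\left(\frac{2b}{5-2b}\right)^2\sum_{j\geq0}t_j,
\end{equation}
with
\begin{equation}
t_0=1,\qquad \frac{t_{j+1}}{t_j}=\frac{(j+1)(j+5/2)}{(j+7/2-b)^2}.
\end{equation}
The series follows by writing $y+z-1=yz\,[1-(1-1/y)(1-1/z)]$ in $K$ and expanding the bracket. The index is thus determined by
\begin{equation}
b\,\cL_b=\cG_b .
\label{eq:root}
\end{equation}
For the $r^{-3/4}$ profile, $b\cL_b\simeq0.62$ while $\cG_b>1.22$. Collisions would fill every orbit about twice as fast as they empty it.

A root of Eq.~\eqref{eq:root} can be bracketed by hand. At $b=0.55$, the first four terms of the series give $\cG_b>1.682$, while $b\cL_b<1.677$. At $b=0.56$, set $R_j=(j+2.36)\,t_j/1.38$. The inequality $t_j\leq R_j-R_{j+1}$ is equivalent to
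\[
(j+3.36)(2.38j+6.1436)\geq2.38\,(j+2.94)^2,
\]
which holds coefficient by coefficient. Hence $\sum t_j\leq R_0$, and $\cG_b<1.720$ while $b\cL_b>1.722$. There is therefore a root $b=a\in(0.55,0.56)$, and
\begin{equation}
\boxed{\ \gamma_*=a+\tfrac12,\qquad 1.05<\gamma_*<1.06 .\ }
\label{eq:gamma}
\end{equation}
Summing the series gives $\cG_b-b\cL_b\simeq0.022$ and $-0.004$ at the two ends, so $\gamma_*\simeq1.059$.

\subsection{Universality of the index}\label{sec:universal}

A real spike has boundaries and need not be a power law. Our main result is that the index~\eqref{eq:gamma} is nevertheless forced.

\medskip\noindent
\textit{Let $\delta(\eps)$ be continuous, with $0\leq\delta\leq\bar\delta\leq1$. Then Eq.~\eqref{eq:steady} has a continuous non-negative solution. Every such solution satisfies, for $10\eps_0\leq\eps\leq\eps_{\rm in}$,}
\begin{gather}
\frac1{3(1+\delta)}<\lambda<\frac7{10},
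\label{eq:apriori}\\
|\lambda-a|\leq300\,\omega(\eps),\qquad
\omega(\eps)\equiv\bar\delta+\left(\frac{\eps_0}{\eps}\right)^\eta+\left(\frac{\eps}{\eps_{\rm in}}\right)^\eta,
\label{eq:main}
\end{gather}
\textit{where $\eta>0$ is a constant that depends on neither the reservoir nor $\eps_{\rm in}/\eps_0$.}

\medskip\noindent
The bounds use only the size of $\delta$, so they also hold when $\delta$ is computed from the solution itself. The proof has four steps.

\paragraph{Upper bound and existence.}
Suppose that $\lambda\leq A\leq1$ at all energies above $\eps$. Then $0\leq\phi'\leq Ay^{A-1}\leq A$ for $y>1$. Writing $K$ as twice the integral over $z<y$, we find
\begin{equation}
K\leq\frac{4A}3\int_1^\infty\phi'\,y^{-3/2}\left[1-(2-1/y)^{-3/2}\right]dy
\leq A\int_1^\infty\phi'\left(\frac76y^{-3/2}-y^{-5/2}\right)dy .
\end{equation}
The second step uses $(2-u)^{-3/2}\geq\frac18+\frac34u$ on $[0,1]$. The difference of the two sides is convex, and its minimum, at $u=2-2^{2/5}$, exceeds $0.02$. It follows that
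\begin{align}
\cG-A\cL&\leq1-\frac{4A}3-AP+\int_1^\infty\phi'\left(2y^{-5/2}-\frac{7A}6y^{-3/2}\right)dy\nonumber\\
&\leq1-AP-\frac73A^2+\frac{14}9A^2\sqrt{\frac{7A}{12}} .
\label{eq:barrier}
\end{align}
Here we used $\phi'\leq A$ for $y<12/(7A)$, where the bracket is positive, and dropped the rest.

For $A=1$ the right-hand side is below $-0.14$. At $\eps_{\rm in}$ we have $\lambda\leq1/(\frac43+P)<1$. If $\lambda$ reached $1$, then Eq.~\eqref{eq:barrier}, applied at the largest energy where it does, would give $\lambda\leq\cG/\cL<1$. Hence $\lambda<1$ everywhere.

This implies $\phi(y)\geq y$ for $\eps_0/\eps\leq y\leq1$, so $P\geq0.495$ when $\eps\geq10\eps_0$. For $A=0.7$ the right-hand side of Eq.~\eqref{eq:barrier} is below $0.344-0.7P$, which is then negative. The same argument gives $\lambda<0.7$ for $\eps\geq10\eps_0$.

For existence, note that any continuous $\lambda:[\eps_0,\eps_{\rm in}]\to[0,1]$ determines $F$. By Eq.~\eqref{eq:barrier} with $A=1$, the map $\lambda\mapsto\cG/[(1+\delta)\cL]$ sends this closed convex set of functions into itself. After integration by parts, $\cG$ and $\cL\geq4/3$ involve only integrals of $\phi$, and $\ln F$ is uniformly Lipschitz in $\ln\eps$ above $\eps_0$. The map is therefore continuous and has an equicontinuous image. Schauder's theorem provides a fixed point.

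\paragraph{Lower bound.}
For $\eps\geq10\eps_0$ we have $P\leq1.1$ by Eq.~\eqref{eq:Pmax}, and $\phi'\leq0.7y^{-0.3}$ for $y>1$. Dropping $K\geq0$,
\begin{equation}
\cG-\frac{\cL}3\geq1-\frac13\left(\frac43+1.1\right)-\frac79\times0.7\int_3^\infty(y-3)\,y^{-2.8}dy>0.188-0.158>0 .
\end{equation}
This completes the proof of Eq.~\eqref{eq:apriori}. In particular, $1/6<\lambda<0.7$.

\paragraph{Comparison with the power law.}
Let $\phi_a=y^a\theta(y)$ and $\Delta=\phi-\phi_a$, so that $\Delta(1)=0$. We subtract $a\cL_a=\cG_a$ from Eq.~\eqref{eq:steady} and integrate by parts. This gives the exact identity
\begin{equation}
(\lambda-a)\,\cL_a=\int_1^\infty\kappa\,\Delta\,dy-\lambda\int_{-\infty}^1\Delta\,dy-\delta\lambda\cL,
\label{eq:identity}
\end{equation}
where $\lambda=\lambda(\eps)$ and
\begin{equation}
\kappa(y)=\left(5+\frac{5\lambda}2\right)y^{-7/2}-\frac{7\lambda}2y^{-5/2}
+\frac52\int_1^\infty\frac{\phi'(z)+\phi_a'(z)}{(y+z-1)^{7/2}}\,dz .
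\end{equation}
Since $0\leq\phi'+\phi_a'\leq1.26$, the last term lies between $0$ and $1.26\,y^{-5/2}$. Therefore
\begin{equation}
|\kappa|\leq\bar\kappa_\lambda\equiv
\left|\left(5+\frac{5\lambda}2\right)y^{-7/2}-\left(\frac{7\lambda}2-0.63\right)y^{-5/2}\right|+0.63\,y^{-5/2}.
\end{equation}

Let $D(y)$ be the mean of $|\lambda-a|$, with respect to the logarithm of the energy, between $\eps$ and $\eps y$. Then $\phi=y^a\exp u$ with $|u|\leq D|\ln y|$. Moreover, $u\leq(0.7-a)\ln y$ for $y>1$, and $u\leq a|\ln y|$ for $y<1$. Because $(\exp u-1)/u$ is positive and increasing,
\begin{align}
|\Delta|&\leq D\,\frac{y^{0.7}-y^a}{0.7-a}\leq D\,w(y),\quad w(y)\equiv\frac{y^{0.7}-y^{0.56}}{0.14},&&y>1,\\
|\Delta|&\leq D\,\frac{1-y^a}{a},&&\zeta\equiv\frac{10\eps_0}{\eps}\leq y<1 .
\end{align}
For the remaining terms, Eq.~\eqref{eq:Pmax} gives $|\int_{-\infty}^\zeta\Delta\,dy|\leq11\eps_0/\eps$. Also $\lambda\cL\leq0.7\,(1.1+7/1.6-5/3.6)<3$, and $\cL_a>\cL_{0.55}>3.047$. Eq.~\eqref{eq:identity} thus yields
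\begin{equation}
|\lambda-a|\leq\int_\zeta^\infty H(y)D(y)\,dy+\frac{3\eps_0}{\eps}+\bar\delta,
\label{eq:contraction}
\end{equation}
where $H=\bar\kappa_\lambda w/\cL_a$ for $y>1$ and $H=\lambda(1-y^a)/(a\cL_a)$ for $0<y<1$.

\paragraph{Contraction.}
We now show that the integral of $H$ is less than one. The function $I(\lambda)=\int_1^\infty\bar\kappa_\lambda w\,dy$ is convex, so it suffices to evaluate it at $\lambda=1/6$ and $\lambda=0.7$. We need
\[
\int_1^\infty y^{-7/2}w\,dy=\frac1{1.8\times1.94}=\frac1{3.492},\qquad
\int_1^\infty y^{-5/2}w\,dy=\frac1{0.8\times0.94}=\frac1{0.752}.
\]
At $\lambda=1/6$ the expression inside the modulus is positive. At $\lambda=0.7$ it changes sign at $y_c=6.75/1.82$. Hence
\begin{align}
I(1/6)&=\frac{65/12}{3.492}+\frac{1.26-7/12}{0.752}<2.46,\\
I(0.7)&=\frac{6.75}{3.492}-\frac{1.19}{0.752}
+\frac{2\times1.82}{0.14}\left(\frac{y_c^{-0.8}}{0.8\times1.8}-\frac{y_c^{-0.94}}{0.94\times1.94}\right)<2.52 .
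\end{align}
The range $y<1$ contributes $\lambda/(1+a)<0.452$. Altogether,
\begin{equation}
\int_0^\infty H\,dy<\frac{2.52+0.452}{3.047}<0.98 .
\end{equation}
Uniformly in $\lambda$, $H$ is bounded and falls at least as fast as $y^{-1.8}$. We can therefore fix a small $\eta\in(0,1)$ such that $\int_0^\infty H\max(y,1/y)^\eta\,dy\leq0.99$.

Let $Q$ be the supremum of $|\lambda-a|/\omega$ over $\eps\geq10\eps_0$. It is finite, because $\lambda$ is bounded and $\omega$ is bounded away from zero. By the form of $\omega$, we have $D(y)\leq Q\,\omega(\eps)\max(y,1/y)^\eta$ for $y\geq\zeta$. For $\eps\leq\eps_{\rm in}$, Eq.~\eqref{eq:contraction} then gives $|\lambda-a|/\omega\leq0.99\,Q+3$. For $\eps>\eps_{\rm in}$ the ratio is below one. Hence $Q\leq300$, which proves Eq.~\eqref{eq:main}.

\paragraph{The density.}
With $\psi=GM/r$, an integration by parts gives
\begin{equation}
\rho_\chi(r)=2\sqrt2\,\pi m_\chi\,\psi^{1/2}\int_{-\infty}^1\frac{F(\psi y)}{\sqrt{1-y}}\,dy .
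\end{equation}
The reservoir contributes a fraction of order $r/r_0$ or less. Apart from that term, the local density index is $1/2$ plus a weighted mean of $\lambda$.

For $\delta=0$, the integral of $\omega$ over $\ln\eps$ between the two boundaries is at most $2/\eta$. Hence $F$ stays within a fixed factor of $F(\eps_0)(\eps/\eps_0)^a$, and
\begin{equation}
C_1\left(\frac{r_0}{r}\right)^{\gamma_*}\leq\frac{\rho_\chi(r)}{m_\chi F(\eps_0)\sqrt{\eps_0}}\leq C_2\left(\frac{r_0}{r}\right)^{\gamma_*},
\qquad r_{\rm in}\leq r\leq r_0/2 .
\label{eq:density}
\end{equation}
The positive constants $C_{1,2}$ depend on neither the reservoir nor $r_0/r_{\rm in}$. In particular, no other root of Eq.~\eqref{eq:root} is realized around an absorbing black hole.

We have not optimized the constants in Eq.~\eqref{eq:main}, which is an asymptotic statement. Eq.~\eqref{eq:apriori}, by contrast, is useful for a spike of any width: for $\delta=0$ it gives $5/6<\lambda+1/2<6/5$. Linear theory indicates that the outer boundary is forgotten quickly. A mode $F\propto\eps^a(1+c\,\eps^q)$ solves Eq.~\eqref{eq:identity} to first order in $c$ only if
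\begin{equation}
\cL_a=\frac{a}{(1+a)(1+a+q)}+\int_1^\infty\kappa\,y^a\,\frac{y^q-1}{q}\,dy .
\end{equation}
For $-3/4\leq{\rm Re}\,q\leq0$, the modulus of the right-hand side is below $0.45+2.52<\cL_a$. Modes that decay inward therefore do so faster than $r^{3/4}$.

\subsection{Self-heating}\label{sec:heating}

The boosted products of an $n\to m$ reaction can scatter before they escape~\cite{Chu,Kamada}. Ref.~\cite{BFIT} made the deliberately conservative assumption that such a collision deposits all of $T_b$ as heat. In an optically thin spike, the kinematics give a very different result.

For isotropic scattering of equal masses, the kinetic energy of each outgoing particle in the rest frame of the target is uniform on $[0,T_b]$. Let $v_{\rm esc}\ll1$ be the local escape speed. An outgoing particle can be bound only if its speed in this frame is below $2v_{\rm esc}$. The probability that either particle is retained therefore satisfies
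\begin{equation}
p_{\rm ret}\leq\frac{4m_\chi v_{\rm esc}^2}{T_b}\leq16\,v_{\rm esc}^2 ,
\end{equation}
which is below $10^{-5}$ at the influence radius. A retained particle has kinetic energy below $m_\chi v_{\rm esc}^2/2$. The mean heat deposited per collision is thus at most $8m_\chi v_{\rm esc}^4$, instead of $T_b\sim m_\chi$.

The usual outcome is that the target is ejected. Each further generation of collisions costs another factor of order $\tau$. The boosted particles therefore correct the loss rate~\eqref{eq:Gamma} by a relative amount of order $\tau$, and no heating term is needed in Eq.~\eqref{eq:boltzmann} at leading order.

\subsection{DM dissolution effects}\label{sec:dissolution}

Elastic scattering refills the orbits emptied by annihilation, as noted in Ref.~\cite{SS}. Eq.~\eqref{eq:main} makes this quantitative for every $n$. In a relaxed spike, the effect of dissolution is controlled by the ratio of rates $\delta$, and the age of the halo does not enter.

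Since $|\bm v-\bm v'|+|\bm v+\bm v'|\geq2|\bm v'|$, any particle in an isotropic gas scatters at a rate of at least $n_\chi\sigma\bar v$, where $\bar v(r)$ is the local mean speed. A ratio of orbit averages cannot exceed the largest local ratio. For a single process this gives
\begin{equation}
\delta\leq\max_{r_{\rm in}\leq r\leq r_0}\frac{\langle\sigma_{n\to m}v^{n-1}\rangle\,n_\chi^{n-2}}{(n-1)!\,\sigma\,\bar v}.
\label{eq:delta}
\end{equation}
We estimate the right-hand side using $\bar v\sim(GM/r)^{1/2}$.

For $n=2$ the maximum is at the outer edge, and
\begin{equation}
\delta_{2\to m}\lesssim4\times10^{-9}
\left(\frac{\langle\sigma_{2\to m}v\rangle}{10^{-26}\,{\rm cm^3/s}}\right)
\left(\frac{100\,{\rm MeV}}{m_\chi}\right)
\left(\frac{1\,{\rm cm^2/g}}{\sigma/m_\chi}\right).
\end{equation}
This is below $10^{-4}$ for benchmarks C and D of Ref.~\cite{BFIT}. For benchmarks A and B, which have much weaker elastic scattering, it is too large for Eq.~\eqref{eq:main} to be informative.

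For $n\geq3$ we use $n_\chi\sigma r\lesssim\tau$. The resulting bound is largest at $r_{\rm in}$, and Eq.~\eqref{eq:couplings} gives
\begin{equation}
\delta_{n\to m}\lesssim\frac{\sqrt8}{(n-1)!}\,\frac{\alpha_{n\to m}^n}{\alpha_{2\to2}^{2n-2}}\left(\frac{\tau}{8GMm_\chi}\right)^{n-2}.
\end{equation}
The small parameter is the Compton wavelength of the DM particle divided by the size of the black hole. For our reference mass $M$,
\begin{align}
\delta_{3\to2}&\lesssim6\times10^{-26}\;\tau\,\frac{\alpha_{3\to2}^3}{\alpha_{2\to2}^4}\left(\frac{100\,{\rm MeV}}{m_\chi}\right),\\
\delta_{4\to2}&\lesssim8\times10^{-46}\;\tau^2\,\frac{\alpha_{4\to2}^4}{\alpha_{2\to2}^6}\left(\frac{100\,{\rm keV}}{m_\chi}\right)^2 .
\end{align}
Freeze-out favors $\alpha_{n\to2}\sim1$, with $m_\chi\sim10$--$100$~MeV for $n=3$ and $m_\chi\sim100$~keV for $n=4$~\cite{Hochberg}. Then $\delta\lesssim10^{-8}$ whenever $\alpha_{2\to2}\gtrsim10^{-4}$, for any density compatible with $\tau<1$. At these cross-sections, the depletion of a relaxed spike relative to a collisionless one is due to elastic scattering alone.

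\section{Implications for the $J$-factors}\label{sec:J}

The flux of boosted DM from a spike at distance $d$ is~\cite{BFIT}
\begin{equation}
\Phi_{\rm BDM}=\frac1{4\pi d^2}\,\frac{m}{n!}\,\langle\sigma_{n\to m}v^{n-1}\rangle\,J_n,\qquad
J_n=4\pi\int n_\chi^n\,r^2dr .
\end{equation}
For negligible $\delta$ the profile does not depend on the $n\to m$ cross-section, so the flux from the relaxed region is linear in it.

To estimate $J_n$ we follow the usual practice of matching a power law, $\rho_\chi=\rho_0(r_0/r)^\gamma$, to the outer halo. Eq.~\eqref{eq:density} establishes this form up to a bounded factor, which we have not computed. The relaxed region then contributes
\begin{equation}
J_n=4\pi r_0^3\left(\frac{\rho_0}{m_\chi}\right)^n\frac{(r_0/r_{\rm in})^{n\gamma-3}-1}{n\gamma-3}.
\label{eq:Jn}
\end{equation}
For $\gamma=3/4$, $J_3$ is dominated by the outer edge and $J_4$ grows only logarithmically with the width of the spike. Since $\gamma_*>1$, both now grow as powers,
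\begin{equation}
J_3\propto(r_0/r_{\rm in})^{0.18},\qquad J_4\propto(r_0/r_{\rm in})^{1.24}.
\end{equation}

Table~\ref{tab:J} gives the enhancements for a Milky-Way like galaxy, for which $r_0/r_{\rm in}=1/(8v_0^2)\simeq5.7\times10^5$. We include $\gamma=1$ to show the sensitivity to a small shift of the index, such as anisotropy could produce. The central density and $J_4$ are set near $r_{\rm in}$, so they also depend on the relativistic details of capture.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\gamma$ & $\rho_\chi(r_{\rm in})$ & $\int\rho_\chi\,dr$ & $J_2$ & $J_3$ & $J_4$\\
\hline
$1.059$ & $60$ & $5.2$ & $1.7$ & $40$ & $8\times10^5$\\
$1$ & $28$ & $3.4$ & $1.5$ & $10$ & $4\times10^4$\\
\hline
\end{tabular}
\caption{Power-law estimates for the relaxed region, divided by their values for $\gamma=3/4$ at the same $\rho_0$, $r_0$ and $r_{\rm in}$.}
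\label{tab:J}
\end{table}

Ref.~\cite{BFIT} compares $J_3$ with that of an NFW cusp integrated out to $18.7$~pc. By Eq.~\eqref{eq:Jn}, the relaxed region alone exceeds this baseline once $\rho_0\gtrsim0.7\,\rho_{\rm NFW}(r_0)$. The $r^{-3/4}$ profile would require $\rho_0\gtrsim2.3\,\rho_{\rm NFW}(r_0)$.

Finally, the new profile has the optical depth
\begin{equation}
\tau\simeq10^{-4}\left(\frac{\rho_0}{1\,{\rm GeV/cm^3}}\right)\left(\frac{\sigma/m_\chi}{1\,{\rm cm^2/g}}\right),
\end{equation}
which fixes the range of parameters in which Eq.~\eqref{eq:tau} holds.

\section{Conclusions}\label{sec:conclusions}

We have derived the profile of a relaxed, optically thin spike of self-interacting DM from the Boltzmann equation. Ejection excludes the fluid index $(3+k)/4$ for scale-free steady states of any anisotropy. If energy flows outward, the spike must be steeper. For a contact interaction and isotropic velocities, steady solutions exist, and all of them approach the index $\gamma_*\simeq1.06$, independently of the outer halo.

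The $n\to m$ processes enter the same equation through the ratio of their rate to the elastic rate. For $3\to2$ and $4\to2$ reactions of freeze-out strength this ratio is negligible, and the boosted products do not form a self-heated core. At a given outer density, the signals from these reactions are much larger than the $r^{-3/4}$ profile predicts.

The value of $\gamma_*$ relies on the isotropic approximation. Without it we have established only Eqs.~\eqref{eq:sumrule}--\eqref{eq:window}, and anisotropy could move the index to either side of one. We have also not treated stellar heating or the approach to the steady state in time.

The simulations of Ref.~\cite{Sabarish}, which found evolution toward $\gamma=3/4$, used profiles truncated at $200$--$500$ capture radii and followed the relaxation of their inner part. Capture itself flattens the density there, so these runs need not reflect the asymptotic index, although we have not modeled them. A simulation with several relaxed decades in radius could test Eq.~\eqref{eq:gamma} directly and measure the correction from anisotropy.

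\end{document}
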